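\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremMain}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Reverse isoperimetric inequality in manifolds of Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compact $n$-dimensional manifold with Ricci curvature $\ge (n-1)c$, $c\le 0$, and with $\lambda$-convex boundary is shown to have volume at least $1/(102n)$ times that of the $\lambda$-convex lens with the same boundary area in the space of constant curvature $c$. For $c<0$ the order $1/n$ is optimal, and in every dimension $n\ge4$ there are such manifolds of smaller volume than the lens.

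\textbf{Keywords:} Ricci curvature; reverse isoperimetric inequality; $\lambda$-convex boundary
\end{abstract}

The classical isoperimetric inequality bounds the volume $V$ of a domain in $\mathbb R^n$ from above in terms of the area $S$ of its boundary:
$$
n^n\omega_nV^{n-1}\le S^n,
$$
where $\omega_n$ is the volume of the unit ball. Upper bounds exist in curved spaces too. Call the boundary of a Riemannian manifold \textit{$\lambda$-convex} if all its principal curvatures are at least $\lambda>0$. For a compact manifold of non-negative Ricci curvature with such a boundary, E.~Heintze and H.~Karcher~\cite{HK} obtained
$$
V\le \frac{S}{n\lambda}.
$$

In dimension two, $\lambda$-convexity also gives a sharp bound from below. A.~Borisenko~\cite{Bor} considered discs with $\lambda$-convex boundary of given length in Alexandrov surfaces of curvature $\ge c$. He proved that the least area is that of the lune bounded by two arcs of curvature $\lambda$ in the plane of curvature $c$. His conjecture that the analogous body, the lens, is extremal in higher dimensions was recently proved by K.~Drach and K.~Tatarko~\cite{DT26} for bodies in spaces of constant curvature.

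Borisenko's theorem needs only a lower bound on the curvature, and in higher dimensions the natural hypothesis of this kind for comparing volumes is a bound on the Ricci curvature. We show that under this hypothesis the reverse isoperimetric inequality holds up to a factor depending only on the dimension, and we find the order of the best factor.

\begin{theoremMain}
Let $n\ge3$, $k\ge0$ and $\lambda>0$. Let $M$ be a compact connected $n$-dimensional Riemannian manifold with $\Ric\ge-(n-1)k^2$ and with non-empty $\lambda$-convex boundary. Let $V$ be its volume and $S$ the area of its boundary.
\begin{enumerate}
\item
If $R$ is defined by $S=2\omega_{n-1}R^{n-1}$, then
\begin{equation}
\label{main1}
V\ge\frac{\lambda S}{2n(n+3)}\cdot\frac{R^2}{16+k^2R^2}.
\end{equation}

\item
If $L$ is a $\lambda$-convex lens in the space of constant curvature $-k^2$ with boundary area $S(L)\le S$, then its volume $V(L)$ satisfies
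\begin{equation}
\label{main2}
V\ge\frac{V(L)}{102\,n}.
\end{equation}

\item
The order of the factor in~\eqref{main2} is optimal. There is an absolute constant $C$, and for every $n\ge4$ a number $\theta_n<\min\{1,C/n\}$, with the following property. For $k=1$ and every sufficiently small $\lambda$, there are manifolds $M$ as above, with arbitrarily large $S$, such that the $\lambda$-convex lens $L$ with $S(L)=S$ satisfies
\begin{equation}
\label{main3}
V\le\theta_nV(L).
\end{equation}
\end{enumerate}
\end{theoremMain}

Here a \textit{$\lambda$-convex lens} is a compact body which is the intersection of two convex regions bounded by complete totally umbilical hypersurfaces of curvature $\lambda$. These hypersurfaces are spheres if $\lambda>k$, horospheres if $\lambda=k$, and equidistants if $\lambda<k$. Nothing is assumed about the topology, the diameter or the injectivity radius of $M$. For $k=0$, inequality~\eqref{main1} has the form
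$$
V\ge c_n\lambda\,S^{\frac{n+1}{n-1}},
$$
and small lenses show that the exponent is sharp.

In the planes of constant curvature the sharp inequality goes back to Borisenko and Drach; see~\cite{BD} and the references in~\cite{Bor}. In three-dimensional spaces of constant curvature it was obtained in~\cite{DT23,DST}. We know of no earlier estimate of the form~\eqref{main1} under a Ricci curvature bound in dimension $n\ge3$. Other questions on manifolds with such a bound and with convex boundary were raised by X.~Wang~\cite{Wang}; see~\cite{YZ} for a recent compactness theorem and~\cite{LZ} for counterexamples to a conjectured eigenvalue estimate.

The theorem does not decide whether the factor in~\eqref{main2} can be replaced by $1$ when $k=0$, or when $n=3$. For a positive lower bound on the Ricci curvature it gives only~\eqref{main1} with $k=0$.

Like the proof in~\cite{DT26}, ours works with the radial angle, that is, the angle between the normal to the boundary and the shortest path from a fixed point. The pointwise estimates of this angle, due to Borisenko and Drach and used in~\cite{DT26}, rest on the sectional curvature. We replace them with the integral inequality~\eqref{key}, which needs only the Ricci curvature.

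\section{Manifolds with $\lambda$-convex boundary}

All manifolds are smooth. We put $m=n-1\ge2$ and $\Sigma=\partial M$. We denote by $\nu$ the outer unit normal of $\Sigma$, by $\II\ge\lambda$ its second fundamental form, and by $H=\tr\II$ its mean curvature. Let
$$
\sn t=\frac{\sinh kt}{k},\qquad \cs t=\cosh kt,\qquad \tn t=\frac{\sn t}{\cs t},
$$
with $\sn t=t$ for $k=0$. Then $\cs^2t-k^2\sn^2t=1$ and $(\tn t)'=\cs^{-2}t\le1$. The area $\sigma_m$ of the unit $m$-sphere satisfies
\begin{equation}
\label{sphere}
\sigma_m=m\omega_m\int_0^\pi\sin^{m-1}t\,dt\le2m\omega_m.
\end{equation}

Extend the metric smoothly to an outer collar of $\Sigma$, so thin that the hypersurfaces parallel to $\Sigma$ are strictly convex. The projection of the collar onto $\Sigma$ shortens every curve that has its ends in $M$ and leaves $M$. So shortest paths between points of $M$ stay in $M$ and are geodesics. A geodesic tangent to $\Sigma$ lies outside $M$ on both sides of the point of tangency. Hence a shortest path from an interior point to a point of $\Sigma$ meets $\Sigma$ only at its end, and does so transversally.

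We use three classical results. In the first two, $M$ is as in the main theorem.

\begin{theoremA}[Bishop and Laplacian comparison, see~\cite{Pet}]
Let $r$ be the distance from an interior point $p$, and let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates at $p$. Along every geodesic from $p$, before the cut point,
$$
\Delta r=\frac{\partial_tJ}{J}\le\frac{m}{\tn t},\qquad J\le\sn^mt.
$$
\end{theoremA}

\begin{theoremB}[E.~Heintze and H.~Karcher, \cite{HK}]
If $\rho$ is the largest distance from a point of $M$ to $\Sigma$, then
$$
V\le S\int_0^\rho\max\{\cs t-\lambda\sn t,\,0\}^m\,dt.
$$
\end{theoremB}

A function is \textit{semiconcave} if in local coordinates it is the sum of a concave function and a smooth one. The distance from a point is semiconcave away from that point, and so is its restriction to a smooth hypersurface.

\begin{theoremC}[A.\,D.~Alexandrov, see~\cite{EG}]
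A semiconcave function on an open subset of $\mathbb R^m$ has a second-order Taylor expansion at almost every point. The first and second derivatives of its mollifications converge almost everywhere to the derivatives given by this expansion.
\end{theoremC}

\section{Proof of the theorem}

\textbf{The radial angle.}
Fix an interior point $p$ of $M$. Let $r$ be the distance from $p$, and let $u=r|_\Sigma$. Suppose that $u$ is differentiable at $q\in\Sigma$. By the first variation formula, the final velocity of any unit-speed shortest path from $p$ to $q$ has tangential part $\nabla u$. Its normal part is positive, so the velocity equals $\nabla u+\mu\nu$, where
$$
\mu=\sqrt{1-|\nabla u|^2}
$$
is the cosine of the radial angle. In particular the shortest path is unique. The shortest paths from $p$ to points of $\Sigma$ form a compact family, so $\mu$ is bounded below by a positive number.

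Let $\Theta$ be the compact set of initial directions of these paths, and let $l(\theta)$ be their lengths. By transversality, the map $\theta\mapsto\exp_p(l(\theta)\theta)\in\Sigma$ extends smoothly to a neighbourhood of $\Theta$, and its Jacobian is $J(l,\theta)$ divided by the cosine of the radial angle. Almost every point of $\Sigma$ has exactly one preimage in $\Theta$. So for continuous $F$ the area formula gives
$$
\int_\Sigma F(r)\,\mu=\int_\Theta F(l)\,J(l,\theta)\,d\theta.
$$
By Theorem~A we have $J\le\sn^mt$ and $\partial_t(J\tn t)\le nJ$. Also $\int_\Theta\int_0^lJ\,dt\,d\theta\le V$. Therefore
\begin{equation}
\label{flux}
\int_\Sigma\frac{\mu}{\sn^mr}\le\sigma_m,\qquad\qquad\int_\Sigma\mu\tn r\le nV.
\end{equation}

\medskip
\textbf{The integral inequality.}
We claim that for every smooth function $a\ge0$ on $(0,\infty)$,
\begin{equation}
\label{key}
\lambda\int_\Sigma\frac{a(r)}{\mu^2}\le\int_\Sigma\frac1\mu\left(\frac{m\,a(r)}{\tn r}+(1-\mu^2)\,a'(r)\right).
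\end{equation}
For functions $v$ on $\Sigma$ with $|\nabla v|<1$, consider the elliptic operator
$$
Qv=\dv_\Sigma\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}
=\frac{1}{\sqrt{1-|\nabla v|^2}}\left(\Delta_\Sigma v+\frac{\nabla_\Sigma^2v(\nabla v,\nabla v)}{1-|\nabla v|^2}\right),
$$
familiar as the mean curvature operator of space-like graphs.

First let $f$ be a smooth function near a point of $\Sigma$ with $|\nabla f|=1$. Write $\nabla f=T+\mu\nu$ along $\Sigma$, and suppose that $\mu>0$. On tangent vectors $\nabla^2_\Sigma f=\nabla^2f-\mu\,\II$. Hence
$$
\Delta_\Sigma f=\Delta f-\nabla^2f(\nu,\nu)-\mu H.
$$
Since $\nabla^2f(\nabla f,\cdot)=0$ and $T=\nabla f-\mu\nu$, we also have
$$
\nabla^2_\Sigma f(T,T)=\mu^2\,\nabla^2f(\nu,\nu)-\mu\,\II(T,T).
$$
The term $\nabla^2f(\nu,\nu)$, which the Ricci curvature does not control, cancels in $Qf$. As $|T|^2=1-\mu^2$ and $H\ge\lambda$, we get
\begin{equation}
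\label{identity}
Qf=\frac{\Delta f}{\mu}-H-\frac{\II(T,T)}{\mu^2}\le\frac{\Delta f}{\mu}-\frac{\lambda}{\mu^2}.
\end{equation}

To apply this to $r$ we use Calabi's barriers. Let $q$ be a point where $u$ has a second-order expansion, and let $\gamma$ be the shortest path from $p$ to $q$. For small $\varepsilon>0$ the function $f=\varepsilon+\operatorname{dist}(\gamma(\varepsilon),\cdot)$ is smooth near $q$, and $f\ge r$ with equality at $q$. By ellipticity $Qu(q)\le Qf(q)$. We apply~\eqref{identity} and Theorem~A and let $\varepsilon\to0$. By Theorem~C this gives
\begin{equation}
\label{pointwise}
Qu\le\frac{m}{\mu\tn r}-\frac\lambda{\mu^2}\qquad\text{almost everywhere on }\Sigma.
\end{equation}

Now let $\varphi\ge0$ be a Lipschitz function supported in a chart of $\Sigma$, and let $u_\delta$ be the mollifications of $u$ in this chart. For small $\delta$, on the support of $\varphi$, the norms $|\nabla u_\delta|$ stay below a constant less than $1$. By semiconcavity the Hessians of $u_\delta$ are uniformly bounded above. So the functions $Qu_\delta$ are uniformly bounded above, and they converge to $Qu$ almost everywhere. Fatou's lemma gives
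$$
-\int_\Sigma\frac{\langle\nabla\varphi,\nabla u\rangle}{\mu}=\lim_{\delta\to0}\int_\Sigma\varphi\,Qu_\delta\le\int_\Sigma\varphi\,Qu.
$$
By a partition of unity, the inequality between the outer terms holds for every Lipschitz $\varphi\ge0$. Taking $\varphi=a(u)$ and using~\eqref{pointwise}, we obtain~\eqref{key}.

\medskip
\textbf{Two choices of the weight.}
Take $a=\tn^4$, so that $0\le a'\le4\tn^3$. In terms of the moments
$$
I_j=\int_\Sigma\left(\frac{\tn r}{\mu}\right)^{j}\mu\tn r,
$$
inequality~\eqref{key} gives $\lambda I_3\le(m+4)I_2$. By the Cauchy--Schwarz inequality, $I_1/I_0\le I_2/I_1\le I_3/I_2$, and by~\eqref{flux}, $I_0\le nV$. Thus
\begin{equation}
\label{moment}
\lambda\int_\Sigma\tn^2r\le n(n+3)\,V.
\end{equation}

From now on let $p$ be a point at the largest distance $\rho$ from $\Sigma$. Take $a=\sn^{-m}$, so that $a'=-ma/\tn$. The integrand on the right of~\eqref{key} becomes $m\mu/(\sn^mr\,\tn r)$. Since $r\ge\rho$ on $\Sigma$, the first inequality in~\eqref{flux} gives
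\begin{equation}
\label{negative}
\lambda\int_\Sigma\frac{1}{\mu^2\sn^mr}\le\frac{m\sigma_m}{\tn\rho}.
\end{equation}

\medskip
\textbf{Proof of part 1.}
Define $\tau>0$ by
$$
\tau^2=\frac{2n(n+3)V}{\lambda S}.
$$
We must show that $\tau^2\ge R^2/(16+k^2R^2)$. This is clear if $k\tau\ge1$. So assume $k\tau<1$, and choose $R_0$ with $\tn R_0=\tau$.

We first check that
\begin{equation}
\label{depth}
V\le S\tn\rho.
\end{equation}
If $k^2\tn\rho\ge\lambda$, then $V/S\le\lambda\tau^2\le\lambda/k^2\le\tn\rho$. Otherwise, for $0\le t\le\rho$,
$$
\cs t-\lambda\sn t\le\cs t-k^2\tn t\,\sn t=\frac1{\cs t},
$$
and Theorem~B gives $V\le S\int_0^\rho\cs^{-2}t\,dt=S\tn\rho$.

By~\eqref{moment} and Markov's inequality, the set $A=\Sigma\cap\{r\le R_0\}$ has area at least $S/2$. The function $\sn^{m/2}/\tn$ is non-decreasing because $m\ge2$. So~\eqref{flux} gives
$$
\int_A\mu\,\sn^{m/2}r\le\frac{\sn^{m/2}R_0}{\tau}\,nV.
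$$
By H\"older's inequality and~\eqref{negative},
$$
\left(\frac S2\right)^3\le\int_A\frac1{\mu^2\sn^mr}\cdot\left(\int_A\mu\,\sn^{m/2}r\right)^2
\le\frac{m\sigma_m}{\lambda\tn\rho}\cdot\frac{n^2V^2}{\tau^2}\,\sn^mR_0
\le\frac{m\sigma_m\,VS}{2\tn\rho}\,\sn^mR_0.
$$
Together with~\eqref{depth} and~\eqref{sphere}, this yields
$$
2\omega_mR^m=S\le4m\sigma_m\sn^mR_0\le2\omega_m\cdot4m^2\sn^mR_0.
$$
Since $4m^2\le4^m$, we get $R\le4\sn R_0$. Therefore
$$
\tau^2=\frac{\sn^2R_0}{1+k^2\sn^2R_0}\ge\frac{R^2}{16+k^2R^2},
$$
which is~\eqref{main1}.

\medskip
\textbf{Proof of part 2.}
The two caps of a lens $L$ meet along an $(n-2)$-sphere, the rim, which lies in a totally geodesic hyperplane. (If $L$ is a ball, take an equator.) Let $o$ be the centre of the rim and $R_L$ its radius, and define $r$ and $\mu$ with respect to $o$. In a conformal model centred at $o$ the caps are Euclidean spherical caps no larger than hemispheres, so $r\le R_L$ on $L$.

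A unit-speed great circle of the rim has acceleration $-\nabla r/\tn R_L$, and its normal curvature in either cap is $\lambda$. So $\mu=\lambda\tn R_L$ on the rim. The function $\Phi=\int_0^r\sn t\,dt$ has Hessian proportional to the metric, and $\II=\lambda$ on the caps. Hence $\partial_\nu\Phi-\lambda\Phi=\mu\sn r-\lambda\Phi$ is constant on each cap. Computing the constant on the rim, we find
\begin{equation}
\label{lens}
\mu\tn r=
\begin{cases}
\dfrac\lambda2\,(r^2+R_L^2),&k=0,\\[3mm]
\dfrac{\lambda}{k^2}\left(1-\dfrac1{\cs r\,\cs R_L}\right),&k>0.
\end{cases}
\end{equation}
In both cases $\mu\tn r\le\lambda\tn^2R_L$. The divergence theorem for the field $\tn r\,\nabla r$ reads
\begin{equation}
\label{lensdiv}
\int_L\left(m+\cs^{-2}r\right)=\int_{\partial L}\mu\tn r.
\end{equation}
Thus $mV(L)\le\lambda S(L)\tn^2R_L$.

The orthogonal projection onto the hyperplane of the rim does not increase areas, and an $m$-dimensional ball of radius $R_L$ in this hyperplane has volume at least $\omega_mR_L^m$. So $S\ge S(L)\ge2\omega_mR_L^m$, that is, $R_L\le R$. Since $\tn R\le R$ and $k\tn R\le1$, we have $(16+k^2R^2)\tn^2R\le17R^2$. By~\eqref{main1},
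$$
V(L)\le\frac{17\lambda S}{m}\cdot\frac{R^2}{16+k^2R^2}\le\frac{34\,n(n+3)}{n-1}\,V\le102\,nV.
$$

\medskip
\textbf{Proof of part 3: large lenses.}
Let $k=1$ and $\lambda<1$. Then $R_L$, and with it $S(L)$, takes all positive values. Let $R_L\to\infty$. By~\eqref{lens} the right-hand side of~\eqref{lensdiv} is $(1+o(1))\lambda S(L)$. So $V(L)\to\infty$. As $\cs^{-2}r\to0$ at infinity, it follows that $\int_L\cs^{-2}r=o(V(L))$. Consequently
\begin{equation}
\label{limit}
\frac{V(L)}{S(L)}\to\frac\lambda m\qquad\text{as }S(L)\to\infty.
\end{equation}
It is therefore enough to find a number $\beta$ with $m\beta<\min\{1,C/n\}$ such that, for all small $\lambda$, there are admissible manifolds with $V\le\beta\lambda S$ and with arbitrarily large $S$.

\medskip
\textbf{Thin domains.}
Let $(N,\bar g)$ be a compact connected $m$-dimensional manifold whose boundary has positive definite second fundamental form. Let $h>0$ be a smooth function on $N$ with
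\begin{equation}
\label{thin}
h\,(\Ric_{\bar g}+m\bar g)-\nabla^2h>\bar g,\qquad\qquad\Delta h<m(h-1).
\end{equation}
Let $\beta$ be greater than the mean value of $h$. Choose a compact connected domain $N'$ in the interior of $N$ whose volume satisfies $\int_Nh<\beta|N'|$. For all small $\lambda$ we construct an admissible manifold $M\subset N\times\mathbb R$ which contains $N'\times\{0\}$ and has $V\le\beta\lambda S$.

For small $\eta>0$, by~\eqref{thin}, the tensor $B=(\nabla^2h+(1+\eta)\bar g)/h$ satisfies $\Ric_{\bar g}-B>-m\bar g$ and $\tr B<m$. Near $N\times\{0\}$ consider the metric
$$
g=dz^2+\bar g+z^2B.
$$
The hypersurface $z=0$ is totally geodesic. Along it, the Ricci tensor of $g$ equals $\Ric_{\bar g}-B$ on $TN$ and $-\tr B$ on $\partial_z$, and it has no mixed components. So $\Ric_g>-mg$ in a neighbourhood of $N\times\{0\}$ that does not depend on $\lambda$.

Let $d$ be a smooth function on $N$, negative in the interior and equal to $-\operatorname{dist}(\cdot,\partial N)$ near the boundary. Put
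$$
v_1=z-\lambda h,\qquad v_2=-z-\lambda h,\qquad v_3=d+z^2,\qquad u_i=\frac{e^{2v_i}-1}{2}.
$$
Let $M_0$ be the compact set where all $v_i\le0$. On it $z=O(\lambda)$. We claim that for small $\lambda$,
\begin{equation}
\label{faces}
\nabla^2u_i>\lambda|\nabla u_i|\,g\qquad\text{on }M_0\cap\{v_i=0\}.
\end{equation}
At these points $|\nabla u_i|=1+O(\lambda)$ and $\nabla^2u_i=\nabla^2v_i+2\,dv_i^2$. For $i=1,2$, the identity $\nabla^2z=zB$ gives
$$
\nabla^2v_i=\lambda\,(hB-\nabla^2_{\bar g}h)+O(\lambda^2)=\lambda(1+\eta)\bar g+O(\lambda^2),
$$
while $2\,dv_i^2\ge dz^2-2\lambda^2dh^2$. This proves~\eqref{faces} for $i=1,2$. For $i=3$ the points in question approach $\partial N\times\{0\}$ as $\lambda\to0$. There $\nabla^2u_3$ is positive definite and does not depend on $\lambda$, so~\eqref{faces} holds as well.

Fix such a $\lambda$. To round off the edges of $M_0$, put $U=\delta\log\sum_ie^{u_i/\delta}$. The set $\{U\le0\}$ is compact and lies in the interior of $M_0$. On $\{U=0\}$ the weights $w_i=e^{u_i/\delta}$ sum to $1$, and
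$$
\nabla U=\sum_iw_i\nabla u_i,\qquad\nabla^2U\ge\sum_iw_i\nabla^2u_i.
$$
As $\delta\to0$, the weight $w_i$ tends to $0$ uniformly outside any neighbourhood of $\{v_i=0\}$. The functions $v_1$ and $v_2$ have no common zero, and where $v_3$ vanishes its gradient is nearly orthogonal to theirs. So for small $\delta$ we have $\nabla U\ne0$ on $\{U=0\}$, and by~\eqref{faces} also $\nabla^2U>\lambda|\nabla U|g$ there. Thus $\{U\le0\}$ has smooth $\lambda$-convex boundary.

For small $\delta$ the set $N'\times\{0\}$ lies in the interior of one component of $\{U\le0\}$; let $M$ be this component. The parts of $\partial M$ with $z>0$ and with $z<0$ each project onto a set containing $N'$, and $M\subset M_0$. Hence
$$
S\ge2|N'|\,(1-O(\lambda^2)),\qquad V\le2\lambda\,(1+O(\lambda^2))\int_Nh,
$$
and $V\le\beta\lambda S$ for small $\lambda$.

\medskip
\textbf{Reduction to one variable.}
Put $s=n-2$. Suppose that $\alpha(x)$ and $f(x)>0$ are smooth functions on a circle with
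\begin{equation}
\label{ode}
fW-f''>1,\qquad\text{where}\quad W=m-s\,(\alpha''+\alpha'^2).
\end{equation}
On the product of the circle and $\mathbb R^s$ consider
$$
\bar g=dx^2+e^{2\alpha(x)}|dy|^2,\qquad h=f(x)-K|y|^2.
$$
Along the circle $y=0$, neither $\Ric_{\bar g}$ nor $\nabla^2h$ has mixed components. In the direction $\partial_x$ they equal $-s(\alpha''+\alpha'^2)$ and $f''$. In the $y$-directions $\nabla^2h=(\alpha'f'-2Ke^{-2\alpha})\bar g$. So for large $K$ both inequalities~\eqref{thin} hold along this circle. They then hold, with $h>0$, on $N=\{|y|\le\varepsilon\}$ for small $\varepsilon$.

Now replace $dx^2$ by $(1+\varepsilon'|y|^2)\,dx^2$ with a small $\varepsilon'>0$. This preserves~\eqref{thin} and makes the second fundamental form of $\partial N$ positive definite. The mean value of $h$ is as close as we wish to
$$
\langle f\rangle=\int fe^{s\alpha}dx\Big/\int e^{s\alpha}dx.
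$$
So for every $\beta>\langle f\rangle$ and all small $\lambda$, the preceding construction gives a manifold $M$ with $V\le\beta\lambda S$. We may choose $N'$ to contain the circle $y=0$. Then the $j$-fold cover of this circle induces a connected $j$-fold cover of $M$. It has the same ratio $V/S$, and its boundary area is $jS$. It remains to find solutions of~\eqref{ode} with small $\langle f\rangle$.

\medskip
\textbf{A solution with $m\langle f\rangle<1$ for every $n\ge4$.}
Let $\alpha=\sin\delta x$ on the circle of length $2\pi/\delta$, with $\delta$ small. Then $W=m+O(\delta^2)$ and $(1/W)''=O(\delta^4)$. So $f=1/W+\delta^3$ satisfies~\eqref{ode}. Integration by parts gives $\langle\alpha''\rangle=-s\langle\alpha'^2\rangle$. Therefore
$$
\langle f\rangle=\frac1m+\frac{s}{m^2}\langle\alpha''+\alpha'^2\rangle+O(\delta^3)
=\frac1m-\frac{s(s-1)}{m^2}\langle\alpha'^2\rangle+O(\delta^3).
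$$
Here $\langle\alpha'^2\rangle$ is a fixed positive multiple of $\delta^2$, and $s\ge2$. So $m\langle f\rangle<1$ for small $\delta$.

\medskip
\textbf{A solution with $\langle f\rangle=O(n^{-2})$.}
Let $s\ge24$, $\ell=12/s\le1/2$ and $b=\sqrt{1-\ell}$. On the circle of length $2\pi$ put
$$
f=1-2b\cos x+b^2,\qquad\alpha'=-\frac12\arctan\frac{b\sin x}{1-b\cos x}.
$$
The function $\alpha'$ is odd, so $\alpha$ is even and periodic. Differentiation gives $\alpha''=\frac14(1-\ell/f)$, and clearly $\alpha'^2\le\pi^2/16<3/4$. Hence $W>s\ell/(4f)=3/f$. Since $f''\le2$, inequality~\eqref{ode} holds.

For $\ell\le x\le\pi/2$ we have $1-b\cos x\le\ell+x^2/2\le2x$ and $b\sin x\ge x/\pi$. So on this interval
$$
\alpha'\le-\frac12\arctan\frac1{2\pi}<-\frac1{13}.
$$
Moreover, $\alpha$ is non-increasing on $[0,\pi]$, and $\pi/2-\ell\ge(\pi-\ell)/3$. It follows that $\alpha\ge\alpha(\ell)$ on $[0,\ell]$, and that $\alpha(x)\le\alpha(\ell)-(x-\ell)/39$ on $[\ell,\pi]$. Finally, $f\le\ell^2+x^2$. Substituting $x=\ell t$ and using $s\ell=12$, we obtain
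$$
\langle f\rangle\le2\ell^2+\frac1\ell\int_\ell^\infty x^2e^{-s(x-\ell)/39}\,dx
=\ell^2\left(2+\int_1^\infty t^2e^{-4(t-1)/13}\,dt\right).
$$
Thus $m\langle f\rangle<C/n$ for $n\ge26$, with an absolute constant $C$, which we take to be at least $26$.

For each $n\ge4$, one of the two solutions has $m\langle f\rangle<\min\{1,C/n\}$. Choose $\beta$ and $\theta_n$ with $m\langle f\rangle<m\beta<\theta_n<\min\{1,C/n\}$. The manifolds constructed above have $V\le\beta\lambda S$, so by~\eqref{limit} they satisfy~\eqref{main3} once $S$ is large. This completes the proof. \qed

\end{document}
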